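# Summation-by-Parts Schemes of Arbitrary Order for 3D Wave Equations on Hyperboloidal Slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct summation-by-parts operators of every order for the three Cartesian derivatives on a spherical polar grid in a ball. They have a positive diagonal norm, allow grid points on the $z$-axis, and are bounded by $C/h$, where $h$ is the radial spacing. For linear wave equations on hyperboloidal slices, they give an exact discrete energy balance with full accuracy at future null infinity. We prove that the fully discrete explicit scheme is stable and converges at arbitrary order with a time step proportional to $h$. This includes the massive Klein–Gordon equation, whose mass term is singular at null infinity. For that equation and the conformal compactification, schemes of sufficiently high order remain accurate up to times $h^{-1/2+\epsilon}$, and no fixed local interpolation on the same grid can follow the solution beyond times of order $h^{-1/2}$. On expanding hyperboloids, the same operators give a semi-discrete scheme that converges uniformly for all time.

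## I. Introduction

Radiation from an isolated system is defined at future null infinity, $\mathscr I^+$. Compactified hyperboloidal slices place $\mathscr I^+$ at the edge of a finite grid [1], and spherical polar coordinates fit that edge exactly. A numerical scheme must then deal with the origin, the polar axis and a characteristic outer boundary. The summation-by-parts (SBP) method [2] approaches such problems by reproducing the continuum energy estimate on the grid.

Gundlach, Martín-García and Garfinkle [3] constructed SBP operators at the origin for individual spherical harmonic modes. Gautam et al. [4] took the spherically symmetric problem to hyperboloidal slices. Reddy, Gautam and Kumar [5] then obtained a full 3D scheme for $(\Box-F)\psi=0$. Their scheme is second-order accurate, and the variant with a sign-definite flux drops to first order at $\mathscr I^+$. Its time step is of order $\Delta r\,\Delta\theta\,\Delta\phi$. Its stability analysis is semi-discrete, and convergence is tested numerically. For $F=m^2$, those tests show that convergence is lost as time increases.

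That scheme has since been extended, at second order, to static spherical backgrounds [6]. Vretinaris and Schnetter [7] gave a general construction of radial operators, with explicit examples up to order six that use a non-diagonal norm near the origin. Finite element versions of hyperboloidal layers are explored in [8].

This paper improves on [5] in the following ways.

1. *Accuracy:* For every $k$ there is a 3D diagonal-norm SBP scheme of order $k$, with a sign-definite flux and no loss of order at $\mathscr I^+$ (Results 1 and 2).
2. *Time step:* The fully discrete scheme is stable for all time with $\Delta t\propto h$, in place of $\Delta t\propto h^3$ (Result 3).
3. *Convergence:* We prove error bounds for the field and for the waveform at $\mathscr I^+$, allowing unbounded rescaled potentials (Result 4).
4. *Massive fields:* We find the sharp power of $h$ up to which a fixed grid can follow the solution (Results 5 and 6). A change of foliation removes this limit (Result 7).

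Several ingredients are known. Multiplying by $r$ to remove the radial first-derivative term is classical. Radial differences are combined with spherical harmonics in [9], and Cartesian components with harmonic projections in [10]. Angular filtering is an established way to enlarge the time step [11–13]. Our multidimensional SBP property is of the type defined in [14]. The step that joins these ideas is to write each Cartesian derivative as a one-dimensional derivative of $rf$ plus a skew-adjoint operator on the sphere. The second part can be truncated differently at each radius without affecting the SBP identity. All results below are analytical, and we report no simulations.

We write $(T,X)$ for inertial coordinates and $(t,x)$ for hyperboloidal ones, with $R=|X|$, $r=|x|$ and $\omega=x/r$. Repeated Cartesian indices $i,j$ are summed. The positive constants $c,C$ may depend on the fixed parameters of the problem and the scheme, and from Sec. IV B onward on the solution. They never depend on $h$, $\Delta t$ or time.

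Section II sets up the continuum problem, and Sec. III discretizes it. Section IV studies convergence, and Sec. V concludes.

## II. Continuum Setup

### A. Hyperboloidal Slices

We use the family of slices in [5],

$$T=t+R-r,\qquad X=\Omega^{-\nu}x,\qquad \nu=\frac1{n-1},\qquad 0\le r\le1, \tag{1}$$

with $\nu$ a positive integer. The conformal case is $n=2$. The function $\Omega(r)$ is smooth and nonincreasing, $\Omega-1$ vanishes to infinite order at $r=0$, and $\Omega(1)=0>\Omega'(1)$.

We also require $R''\ge0$. One choice that works for every $\nu$ is $\Omega=1-e^{1-1/r}$, since then

$$R''=\nu\,\Omega^{-\nu-1}r^{-3}e^{1-1/r}+\nu(\nu+1)\,r\,\Omega'^2\,\Omega^{-\nu-2}.$$

With $\Lambda=\Omega-\nu r\Omega'>0$, define

$$\sigma=\frac1{R'}=\frac{\Omega^{\nu+1}}{\Lambda},\qquad b=1-\sigma,\qquad \kappa=\frac{r^2R'}{R^2}=\Lambda\,\Omega^{\nu-1}. \tag{2}$$

Then $\sigma$ decreases from $1$ to $0$, and $\partial_T=\partial_t$, $\partial_R=\sigma\partial_r-b\,\partial_t$.

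### B. Linear Wave Equation

Let $(\Box-F)\psi=0$, with $F\ge0$ independent of time. Multiplying the equation for $f=R\psi$ by $R'$ gives

$$(2-\sigma)f_{tt}+b f_{tr}+(bf_t)_r-(\sigma f_r)_r-\frac{\kappa}{r^2}\Delta_{S^2}f+R'Ff=0 .$$

We evolve $u=f/r=\Omega^{-\nu}\psi$. It satisfies

$$a\,u_{tt}+B^i\partial_iu_t+\partial_i(B^iu_t)-\partial_i(A^{ij}\partial_ju)+Vu=0 \tag{3}$$

on the unit ball, where

$$a=2-\sigma,\quad B^i=b\,\omega_i,\quad A^{ij}=\sigma\omega_i\omega_j+\kappa(\delta_{ij}-\omega_i\omega_j),\quad V=R'F-\frac{\sigma'}{r}.$$

Since $\sigma-1$ and $\kappa-1$ vanish to infinite order at the origin, $a$, $B$ and $A$ are smooth on the closed ball. They satisfy

$$1\le a\le2,\qquad A\ge0,\qquad V\ge0,\qquad\text{and}\qquad A\omega=0,\quad B\cdot\omega=1\ \text{ at } r=1. \tag{4}$$

We assume that $V$ extends continuously to the closed ball with values in $[0,\infty]$. For $F=m^2$ it is infinite at $r=1$.

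### C. Conserved Energy

Multiplying (3) by $u_t$ and using (4), we obtain

$$E=\frac12\int\big(a\,u_t^2+A^{ij}\partial_iu\,\partial_ju+Vu^2\big)\,d^3x,\qquad \frac{dE}{dt}=-\int_{r=1}u_t^2\,d\omega. \tag{5}$$

The function $u_t|_{r=1}$ is the waveform at $\mathscr I^+$.

## III. Discretization

### A. Grid Structure

Fix an order $k\ge1$ and let $h\le1$. Take radial nodes $0=r_0<\dots<r_N=1$ and weights $W=\operatorname{diag}(w_I)$, with all spacings and weights between $ch$ and $Ch$. We need a banded matrix $D$ such that

$$WD+D^TW=\operatorname{diag}(-1,0,\dots,0,1),\qquad \|D\|_W\le \frac Ch,\qquad \max_I|(Df-f')_I|\le Ch^k\|f\|_{C^{k+1}}. \tag{6}$$

Classical diagonal-norm difference operators of boundary order $k$ have these properties [2].

The following standard construction gives (6) for every $k$. Divide $[0,1]$ into cells of length $h$ and place $k+1$ Gauss–Lobatto nodes in each. The weights $W^e$ and the differentiation matrix $D^e$ of a cell satisfy the first identity in (6), because the quadrature is exact to degree $2k-1$ [15]. Assemble $W=\sum_eW^e$ and $WD=\sum_eW^eD^e$. The interior boundary terms cancel. At a shared node, $D$ is the mean of two one-sided derivatives of order $k$, so the other two properties follow by scaling.

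Next fix $\gamma>0$, and assign to the sphere $r=r_I$ the degree

$$L_I=k+1+\lfloor\gamma r_I/h\rfloor. \tag{7}$$

All spheres carry the same uniform grid $\theta_J=J\pi/N_\theta$, $\phi_K=2\pi K/N_\phi$, with $N_\theta=N_\phi=2L_N+2$. Each pole counts as one point.

We use the trapezoidal rule in $\phi$ and the Clenshaw–Curtis rule in $\cos\theta$. The weights of the latter are

$$\frac{c_J}{N_\theta}\Big(1-\sum_{l=1}^{N_\theta/2}\frac{d_l\cos2l\theta_J}{4l^2-1}\Big)\ \ge\ \frac1{N_\theta(N_\theta+1)}.$$

Here $c_J=1$ at the poles, $d_{N_\theta/2}=1$, and all other $c_J,d_l$ equal $2$. The inequality follows from $\sum_{l=1}^M2/(4l^2-1)=1-1/(2M+1)$.

Denote the resulting inner product and norm by $(f,g)_S$ and $|f|_S$. All their weights are at least $ch^3$, including those at the poles. Let $\mathcal P_L$ be the polynomials of degree at most $L$ restricted to the sphere. The rule is exact on $\mathcal P_{2L_N+1}$: the $\phi$-sum removes every mode with $m\ne0$, and what remains is a polynomial in $\cos\theta$ of degree less than $N_\theta$.

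Grid functions are defined for $I\ge1$, with

$$\langle f,g\rangle=\sum_{I=1}^Nw_Ir_I^2\,(f_I,g_I)_S,\qquad \|f\|^2=\langle f,f\rangle. \tag{8}$$

We write $(\cdot,\cdot)_{\mathscr I}$ and $|\cdot|_{\mathscr I}$ for the angular product and norm at $I=N$. The matrix $D$ will act only on $rf$, which we set to zero at $r_0$. The field at the origin is given by the first row of $D$:

$$f(0):=\frac1{4\pi}\big(1,\,(D(rf))_0\big)_S. \tag{9}$$

### B. Discrete Operators

Let $\nabla^S$ be the gradient on the unit sphere, and put $S_i=\nabla^S_i-\omega_i$. Then

$$\partial_if=\frac1r\big[\omega_i\,\partial_r(rf)+S_if\big]. \tag{10}$$

The tangential part of the $i$th coordinate vector has surface divergence $-2\omega_i$. Hence the adjoint of $\nabla_i^S$ is $-\nabla_i^S+2\omega_i$, and $S_i$ is skew-adjoint on $L^2(S^2)$. It maps $\mathcal P_L$ into $\mathcal P_{L+1}$. Since $\omega\cdot\nabla^Sf=0$, every $f\in\mathcal P_L$ satisfies

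$$\sum_i\|S_if\|_{L^2}^2=\|\nabla^Sf\|_{L^2}^2+\|f\|_{L^2}^2\le(L+1)^2\|f\|_{L^2}^2. \tag{11}$$

Let $\Pi_If=\sum_{l\le L_I}\sum_m(Y_{lm},f)_S\,Y_{lm}$, with real orthonormal harmonics. This is Sloan's hyperinterpolation [16]. By exactness of the quadrature, it is the $(\cdot,\cdot)_S$-orthogonal projection onto $\mathcal P_{L_I}$. We define

$$(\mathcal D_if)_I=\frac1{r_I}\Big[\omega_i\,\big(D(rf)\big)_I+\Pi_IS_i\Pi_If_I\Big],\qquad I\ge1. \tag{12}$$

The same formula holds on the $z$-axis and at $\mathscr I^+$. We now derive its three main properties.

*Summation by parts.* For $f,g\in\mathcal P_{L_I}$, the product $gS_if$ has degree at most $2L_I+1$ and is integrated exactly. Therefore $\Pi_IS_i\Pi_I$ is skew-adjoint for $(\cdot,\cdot)_S$, and it drops out of $\langle f,\mathcal D_ig\rangle+\langle\mathcal D_if,g\rangle$. Along each ray, the remainder is

$$\omega_i\,(rf)^T(WD+D^TW)(rg)=\omega_if_Ng_N,$$

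because $rf$ and $rg$ vanish at $r_0$.

*Boundedness.* Exactness and (11) show that $\Pi_IS_i\Pi_I$ has norm at most $L_I+1$. Moreover $(L_I+1)/r_I\le(k+2)/r_1+\gamma/h\le C/h$. The radial part of (12) has norm at most $\|D\|_W$.

*Accuracy.* By (6), the radial part has pointwise error at most $Ch^k\|f\|_{C^{k+1}}/r_I$. The factor $r_I^2$ in (8) cancels this denominator.

For the angular part we use the simultaneous Jackson theorem [17]. It states that for $g\in C^{k+1}$ on the closed unit ball and $d\ge1$, there is a polynomial $q$ of degree at most $d$ with

$$\|g-q\|_{C^0}\le Cd^{-k-1}\|g\|_{C^{k+1}},\qquad \|\nabla(g-q)\|_{C^0}\le Cd^{-k}\|g\|_{C^{k+1}}.$$

Let $g(y)$ be $f(r_Iy)$ minus its Taylor polynomial of degree $k$ at $y=0$. Then $\|g\|_{C^{k+1}}\le Cr_I^{k+1}\|f\|_{C^{k+1}}$. Taking $d=L_I-1\ge k$, we can write $f(r_I\omega)=q_I+\rho_I$, where $q_I\in\mathcal P_{L_I-1}$ and

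$$L_I\|\rho_I\|_{C^0}+\|\nabla^S\rho_I\|_{C^0}\le Cr_I^{k+1}L_I^{-k}\|f\|_{C^{k+1}}\le Cr_Ih^k\|f\|_{C^{k+1}}. \tag{13}$$

The last step uses $L_I\ge\gamma r_I/h$. Now $\Pi_IS_i\Pi_Iq_I=S_iq_I$, while (13) bounds both $|\Pi_IS_i\Pi_I\rho_I|_S$ and $|S_i\rho_I|_S$. Division by $r_I$ leaves an error of order $h^k$. We have proved the following.

**Result 1.** *For every $k\ge1$, the operators (12) satisfy, in the positive diagonal norm (8),*

$$\langle f,\mathcal D_ig\rangle+\langle\mathcal D_if,g\rangle=(\omega_if,g)_{\mathscr I},\qquad \|\mathcal D_i\|\le\frac Ch,\qquad \|\mathcal D_if-\partial_if\|\le Ch^k\|f\|_{C^{k+1}}. \tag{14}$$

### C. Dissipation

Dissipation is optional, and it can be added without lowering the order. Following the approach of [18], take the scaled divided differences $(Gf)_I=h^{k+1}f[r_I,\dots,r_{I+k+1}]$ for $0\le I\le N-k-1$. For fixed $\eta\ge0$, set

$$Qf=-\eta\Big[\frac1rW^{-1}G^TG(rf)+\frac1h(1-\Pi_I)f\Big].$$

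Both terms in the bracket are nonnegative in (8). The matrix $G$ is banded with bounded entries, and $G(rf)=O(h^{k+1})$ for smooth $f$. The first inequality in (13) gives $|(1-\Pi_I)f|_S=|(1-\Pi_I)\rho_I|_S=O(h^{k+1})$. Therefore

$$\langle f,Qf\rangle\le0,\qquad \|Q\|\le C/h,\qquad \|Qf\|\le Ch^k\|f\|_{C^{k+1}}. \tag{15}$$

### D. Discrete Equations: The SBP Scheme

We cap the potential at the square of the grid frequency,

$$V_h=\min(V,h^{-2}).$$

For bounded $V$ and small $h$, this changes nothing. For massive fields, it makes a separate equation at $\mathscr I^+$ unnecessary. At every point with $I\ge1$, the scheme is

$$\dot u_h=v_h,\qquad a\,\dot v_h=\mathcal D_i(A^{ij}\mathcal D_ju_h)-B^i\mathcal D_iv_h-\mathcal D_i(B^iv_h)-V_hu_h+Qv_h. \tag{16}$$

No boundary condition is imposed, and there are no reduction constraints to damp.

To analyse (16), introduce

$$y=(y_1,y_2,y_3)=\big(a^{1/2}v_h,\ A^{1/2}\mathcal Du_h,\ V_h^{1/2}u_h\big),\qquad \hat E=\tfrac12\|y\|^2,$$

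where matrix square roots are taken pointwise. Then $\dot y=\mathcal Ly$, where, with $v=a^{-1/2}y_1$,

$$\mathcal Ly=\begin{pmatrix}a^{-1/2}\big[\mathcal D\cdot(A^{1/2}y_2)-B\cdot\mathcal Dv-\mathcal D\cdot(Bv)-V_h^{1/2}y_3+Qv\big]\\ A^{1/2}\mathcal Dv\\ V_h^{1/2}v\end{pmatrix}.$$

Consider $\langle y,\mathcal Ly\rangle$ for an arbitrary $y$. The potential terms cancel. By (14), the terms containing $y_2$ add up to $(v,\omega\cdot A^{1/2}y_2)_{\mathscr I}$, which vanishes by (4). The terms containing $B$ add up to $-(v,(B\cdot\omega)v)_{\mathscr I}=-|v|^2_{\mathscr I}$. Together with (14), (15) and $V_h^{1/2}\le1/h$, this gives

$$\langle y,\mathcal Ly\rangle=-|v|_{\mathscr I}^2+\langle v,Qv\rangle\le0,\qquad \|\mathcal L\|\le C/h. \tag{17}$$

**Result 2.** *Every solution of (16) satisfies $d\hat E/dt=-|v_h|^2_{\mathscr I}+\langle v_h,Qv_h\rangle\le0$. For $\eta=0$ this is the exact discrete counterpart of (5).*

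### E. Time Integration

Choose $p\ge3$ with $p\equiv0$ or $3 \pmod 4$. We advance (16) by the explicit Runge–Kutta method with stability polynomial $P(z)=\sum_{l\le p}z^l/l!$. For $p=4$ this is the classical RK4 method. One step maps $y$ to $P(\Delta t\,\mathcal L)y$.

These polynomials are locally stable in the sense of Kreiss and Wu [19]. Indeed, near $z=0$,

$$\log|P(z)|=\operatorname{Re}\Big[z-\frac{z^{p+1}}{(p+1)!}+\frac{(p+1)z^{p+2}}{(p+2)!}\Big]+O(|z|^{p+3}).$$

For our values of $p$, this is nonpositive on the imaginary axis near zero. It also increases with $\operatorname{Re}z$ there. Hence $|P|\le1$ on some half-disc $\{\operatorname{Re}z\le0,\ |z|\le c_p\}$.

By (17), there is $c_0>0$ such that the numerical range of $\Delta t\,\mathcal L$ lies in this half-disc whenever $\Delta t\le c_0h$. The Crouzeix–Palencia theorem [20] bounds the norm of a polynomial of a matrix by $1+\sqrt2$ times the maximum modulus of that polynomial on the numerical range. Following Tadmor [21], we apply it to the powers of $P$.

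**Result 3.** *If $\Delta t\le c_0h$, then*

$$\|P(\Delta t\,\mathcal L)^s\|\le1+\sqrt2\qquad\text{for all } s\ge0. \tag{18}$$

*The constant $c_0$ is independent of $h$ and of the potential.*

## IV. Convergence

### A. General Potentials

Let $u$ solve (3), and suppose that

$$M(t)=\sup_{0\le t'\le t}\ \max_{0\le l\le p+2}\Big(\|\partial_t^lu(t')\|_{C^{k+2}}+\sup_{r<1}\big|V^{1+k/2}\partial_t^lu(t')\big|\Big)$$

is finite. At points where $V=\infty$, this forces both $u$ and $Vu$ to tend to zero. We start the scheme from the exact nodal values of $u$ and $u_t$, and measure the error by

$$\mathcal E=\|v_h-u_t\|+\|A^{1/2}(\mathcal Du_h-\nabla u)\|+\|V_h^{1/2}(u_h-u)\|.$$

Let $Y=(a^{1/2}u_t,\,A^{1/2}\nabla u,\,V_h^{1/2}u)$ at the nodes, so that $\mathcal E$ is comparable to $\|y-Y\|$. Define the residual by $\dot Y=\mathcal LY+\varrho$. Its terms are bounded multiples of the following:

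- $(\mathcal D_i-\partial_i)$ applied to $u_t$, $B^iu_t$ or $A^{ij}\partial_ju$;
- $Qu_t$;
- $(V-V_h)u$.

The last term is nonzero only where $h^2V>1$, so it is at most $h^kV^{1+k/2}|u|$. The others are controlled by (14) and (15). All coefficients are independent of time, and therefore

$$\|\partial_t^l\varrho\|\le Ch^kM\quad(0\le l<p),\qquad \|y(0)-Y(0)\|\le Ch^kM. \tag{19}$$

For the semi-discrete scheme, (17) gives

$$\tfrac12\tfrac d{dt}\|y-Y\|^2+|v_h-u_t|^2_{\mathscr I}\le\|y-Y\|\,\|\varrho\|.$$

Thus both $\|y-Y\|$ and $\big(\int_0^t|v_h-u_t|_{\mathscr I}^2\big)^{1/2}$ are at most $C(1+t)h^kM(t)$.

For the fully discrete scheme, differentiate the residual equation repeatedly:

$$\partial_t^lY=\mathcal L^lY+\sum_{l'<l}\mathcal L^{l-1-l'}\partial_t^{l'}\varrho. \tag{20}$$

Insert this in the Taylor expansion of $Y(t+\Delta t)$. Using (19) and $\|\Delta t\,\mathcal L\|\le C$, we find

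$$\|Y(t+\Delta t)-P(\Delta t\,\mathcal L)Y(t)\|\le C\Delta t\,(h^k+\Delta t^p)\,M(t+\Delta t).$$

By (18), these local errors add up without further growth.

Finally, one step changes $u_h$ by $\sum_{l=1}^p(\Delta t^l/l!)\,a^{-1/2}(\mathcal L^{l-1}y)_1$. We compare this with the Taylor expansion of $u$, again using (20). The error in $u_h$ grows by at most $C\Delta t\,[\,\|y-Y\|+(h^k+\Delta t^p)M\,]$ per step. Summing over the steps gives the next result.

**Result 4.** *If $\Delta t\le c_0h$, then at every time level*

$$\mathcal E(t)+\frac{\|u_h-u\|}{1+t}\le C(1+t)\,M(t)\,(h^k+\Delta t^p). \tag{21}$$

*The semi-discrete scheme obeys the same bound without $\Delta t^p$, and so does its waveform error in $L^2([0,t]\times\mathscr I^+\text{-sphere})$.*

The lower bounds on the weights convert (21) into local statements. They give $|f|_{\mathscr I}\le Ch^{-1/2}\|f\|$ and $\max|f|\le Ch^{-3}\|f\|$. By (6), the error in the central value (9) is at most $Ch^{-3/2}\|u_h-u\|+Ch^kM$. Taking $k$ and $p$ large therefore gives any prescribed pointwise order at the origin, on the axis and at $\mathscr I^+$.

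For $n=2$ and smooth $V$, the hypothesis on $M$ holds for all smooth data on the closed ball. In that case (3) is a wave equation for a smooth Lorentzian metric, and $r=1$ is a null outflow boundary. One can extend the coefficients and data across it and use the standard Cauchy theory. This covers $F=0$ and the scattering potential $F=1/\chi^2$ with $\chi=1/\Omega$.

If $F=0$ and the Cauchy data are smooth and compactly supported, Huygens' principle gives $u=0$ after a finite $t$. The local errors then vanish, and $\mathcal E\le C(h^k+\Delta t^p)$ uniformly for all time.

### B. Massive Klein–Gordon Equation, $F=m^2$

From now on $m>0$, and $\psi$ has Schwartz Cauchy data at $T=0$. This class includes the Gaussian data of [5]. Rapid decay of massive fields towards $\mathscr I^+$ is known [22, 23]. We need its dependence on time, which we derive by the usual integration by parts.

We can write $\psi=\operatorname{Re}\psi_\alpha$, where

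$$\psi_\alpha=\int e^{i(X\cdot\xi-T\lambda)}\alpha(\xi)\,d^3\xi,\qquad \lambda=\sqrt{m^2+|\xi|^2},$$

and $\alpha$ is Schwartz. The standard dispersive estimate [24] states that $|\psi_\alpha|\le C_\alpha(1+|T|)^{-3/2}$.

Integration by parts gives $X_j\psi_\alpha=T\psi_{\xi_j\alpha/\lambda}+\psi_{i\partial_j\alpha}$. Applying this twice and summing over $j$, we obtain

$$T^2\psi_{m^2\alpha/\lambda^2}=(T^2-R^2)\psi_\alpha+T\psi_{\alpha_1}+\psi_{\alpha_2},$$

with Schwartz amplitudes $\alpha_1,\alpha_2$. Every Schwartz function has the form $m^2\alpha/\lambda^2$. Induction on $K$ therefore yields

$$|\psi|\le C_K\,T^{-3/2}\left(\frac{|T^2-R^2|+T}{T^2}\right)^K,\qquad T\ge1. \tag{22}$$

Translations and boosts preserve our class of solutions, so (22) also holds for the corresponding derivatives of $\psi$.

On the slice $t\ge0$ we have $T\ge t$ and $|T-R|\le1+t$. Where $R\ge2(1+t)$, the bracket in (22) is at most $8(1+t)/R$. Elsewhere we use the dispersive estimate. For every inertial derivative $\partial^\beta$ and every $K$, it follows that

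$$|\partial^\beta\psi|\le C_{\beta,K}\,(1+t)^{-3/2}\Big(1+\frac R{1+t}\Big)^{-K}. \tag{23}$$

Now $\Omega^{-\nu}$ is comparable to $1+R$. By (1), each $x$-derivative of $u=\Omega^{-\nu}\psi$ costs at most a factor $C\Omega^{-\nu-1}\le C(1+R)^n$. Also $V\le C(1+R)^n$. Hence $u$ vanishes to infinite order at $\mathscr I^+$, and

$$M(t)\le C(1+t)^{n(k+2)-1/2}.$$

We substitute this in (21).

**Result 5.** *For $F=m^2$, $p\ge k$ and $\Delta t\le c_0h$,*

$$\mathcal E(t)\le Ch^k(1+t)^{n(k+2)+1/2}.$$

*In particular, for $0<\epsilon<1$,*

$$\mathcal E(t)\le Ch^{\epsilon k-5/2}\qquad\text{for }0\le t\le h^{-(1-\epsilon)/n}. \tag{24}$$

Since $V_h\ge m^2$ for $h\le1/m$, these bounds also control $\|u_h-u\|$. Thus the singular mass term causes no loss of order on bounded time intervals.

### C. Limits of a Fixed Grid

We now show that the exponent $1/n$ in (24) is optimal. The argument bounds a Kolmogorov width from below; related bounds for nonsmooth solutions of the massless equation appear in [25].

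Suppose $E>0$, and let

$$\Psi(t)=\big(a^{1/2}u_t,\ A^{1/2}\nabla u,\ V^{1/2}u\big).$$

There is no flux at $\mathscr I^+$, so $\|\Psi(t)\|_{L^2}^2=2E$ is constant. Using $\Omega^{-2\nu}d^3x=\sigma\,d^3X$, we compute

$$|\Psi|^2d^3x=\Big[a\sigma\psi_T^2+\Big(\psi_R+b\psi_T-\frac{\nu\sigma\Omega'}{\Omega}\psi\Big)^2+\frac{|\nabla^S\psi|^2}{R^2}+\sigma V\psi^2\Big]d^3X. \tag{25}$$

The right side is at most $C(\psi^2+|\partial\psi|^2)\,d^3X$. We draw two conclusions from (23) and (25).

First, let $t_0\ge1$ and $t\in[t_0,2t_0]$. Consider the shell

$$\mathcal S=\{\delta t_0\le R\le t_0/\delta\}.$$

Taking $K=3$ in (23) shows that the integral of $|\Psi|^2$ outside $\mathcal S$ is at most $C\delta^3$. We fix $\delta$, independently of $t_0$, so that $\|\Psi(t)\|^2_{L^2(\mathcal S)}\ge E$.

Second, energy conservation for the solutions $\psi(T+s,X)\pm\psi(T,X)$ gives

$$\big(\Psi(t+s),\Psi(t)\big)_{L^2}=\big(\Psi(s),\Psi(0)\big)_{L^2}=:g(s),\qquad s,t\ge0.$$

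We bound the two factors by (23), with $K=0$ and $K=4$ respectively. This gives $|g(s)|\le C(1+s)^{-3/2}$, so $\Gamma=2\int_0^\infty|g|\,ds$ is finite. By Young's inequality, any scalar function $\zeta$ on $[t_0,2t_0]$ satisfies $\|\int\zeta\Psi\,dt\|_{L^2}^2\le\Gamma\int\zeta^2dt$. By duality,

$$\int_{t_0}^{2t_0}\big(\Psi(t),\varphi\big)_{L^2}^2\,dt\le\Gamma\|\varphi\|_{L^2}^2. \tag{26}$$

Let $\mathcal V$ be any finite-dimensional subspace of $L^2(\mathcal S;\mathbb R^5)$. Summing (26) over an orthonormal basis of $\mathcal V$, extended by zero, we obtain

$$\frac1{t_0}\int_{t_0}^{2t_0}\operatorname{dist}_{L^2(\mathcal S)}\big(\Psi(t),\mathcal V\big)^2dt\ \ge\ E-\frac{\Gamma\dim\mathcal V}{t_0}.$$

**Result 6.** *If a fixed linear space $\mathcal V$ approximates $\Psi(t)$ on $\mathcal S$ with squared error at most $E/2$ throughout $[t_0,2t_0]$, then $\dim\mathcal V\ge Et_0/(2\Gamma)$.*

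Apply this to a spherically symmetric solution and any scheme whose output is reconstructed by fixed, local, linear interpolation in $r$. On $\mathcal S$ we have $1-r\le Ct_0^{-1/\nu}$, so

$$\dim\mathcal V\le C\big(1+h^{-1}t_0^{-1/\nu}\big).$$

Since $n=1+1/\nu$, accuracy requires

$$t_0\le Ch^{-1/n}. \tag{27}$$

The map $t\mapsto\Psi(t)$ is uniformly Lipschitz in $L^2$, because $\psi_T$ also has conserved energy. Testing only at time levels with $\Delta t\to0$ therefore gives the same conclusion.

For the grid of [5] with $n=2$, the limit is $t_0\le CN^{1/2}$. An eventual loss of accuracy on that grid is thus unavoidable, whatever stencil, boundary closure or dissipation is used.

Our scheme approaches this limit. It preserves spherical symmetry, since for radial $f$,

$$\mathcal D_if=\frac{\omega_i}r\big(D(rf)-f\big),\qquad \mathcal D_i(\omega_if)=\frac1r\big(D(rf)+f\big).$$

Interpolate $u_h$ and $v_h$ by continuous piecewise polynomials of degree $k$, and let $2t_0\le h^{-(1-\epsilon)/n}$. Passing from (24) to nodal values costs $h^{-3}$. Differentiating the interpolant, or multiplying it by $V^{1/2}$ on $\mathcal S$, costs at most $Ch^{-1}$. Interpolation of the exact solution contributes $O(h^kM)$. The resulting error in $\Psi$ on $\mathcal S$ is $O(h^{\epsilon k-13/2})$, which tends to zero for large $k$.

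Result 6 also shows that no fixed space of $O(N)$ radial functions, local or not, is accurate beyond $t_0=O(N)$. Choosing $\nu$ large and then $k$ large, our scheme reaches $t_0=N^{1-\epsilon'}$ for any $\epsilon'>0$.

### D. Massive Fields on Expanding Hyperboloids

To go beyond this limit, the grid must follow the spreading of the field. A massive field radiates nothing through $\mathscr I^+$, so we may use Klainerman's hyperboloids $T^2-R^2=\tau^2$ [23], which all meet $\mathscr I^+$ in one cut. Related expanding coordinates are used numerically for massless tails in [26].

For $\tau\ge1$, now set

$$\Theta=\frac{1-r^2}2,\qquad T=\tau\,\frac{1+r^2}{2\Theta},\qquad X=\frac{\tau x}\Theta,\qquad u=\Big(\frac\tau\Theta\Big)^{3/2}\psi.$$

The metric is $-d\tau^2+\tau^2\Theta^{-2}dx^2$. The integral $\int u^2d^3x$ equals the integral of $\psi^2$ over the hyperboloid, so the dispersive decay has been scaled out.

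The time derivatives in the Klein–Gordon equation become $u_{\tau\tau}-\tfrac34\tau^{-2}u$. The hyperbolic Laplacian becomes $\partial_i(\Theta^2\partial_iu)-(\tfrac94-\tfrac32r^2)u$. Combining them gives

$$u_{\tau\tau}+m^2u+\tau^{-2}\mathcal Ku=0,\qquad \mathcal K=-\partial_i\Theta^2\partial_i+3\Theta.$$

We discretize this on the grid of Sec. III A as

$$\ddot u_h+m^2u_h+\tau^{-2}\mathcal K_hu_h=0,\qquad \mathcal K_h=-\mathcal D_i\Theta^2\mathcal D_i+3\Theta, \tag{28}$$

with exact nodal data at $\tau=1$. Since $\Theta=0$ at $r=1$, Result 1 shows that $\mathcal K_h$ is symmetric and nonnegative. It also gives

$$\|(\mathcal K-\mathcal K_h)f\|\le Ch^{k-1}\|f\|_{C^{k+2}}. \tag{29}$$

We next check that $u$ is uniformly smooth. The boosts are tangent to the hyperboloids:

$$Z_i=T\partial_{X_i}+X_i\partial_T=\tfrac12(1+r^2)\partial_i-x_ix_j\partial_j.$$

Their coefficient matrix has eigenvalues $(1+r^2)/2$ and $\Theta$. Each $\partial_i$ is therefore $\Theta^{-1}$ times a combination of boosts with smooth coefficients. Since $\tau/T\le2\Theta$, the bracket in (22) is at most $4\Theta$. Hence $|Z^\beta\psi|\le C_{\beta,K}\,\tau^{-3/2}\Theta^K$ for all $\beta$ and $K$. It follows that $\|u(\tau)\|_{C^{k+2}}\le C$ for all $\tau\ge1$.

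The error $e=u_h-u$ satisfies (28) with the source $\tau^{-2}(\mathcal K-\mathcal K_h)u$. Let

$$\mathcal N^2=\|\dot e\|^2+m^2\|e\|^2+\tau^{-2}\langle e,\mathcal K_he\rangle.$$

Then, by (29),

$$\frac{d\mathcal N^2}{d\tau}=2\tau^{-2}\langle\dot e,(\mathcal K-\mathcal K_h)u\rangle-2\tau^{-3}\langle e,\mathcal K_he\rangle\le C\tau^{-2}h^{k-1}\mathcal N.$$

We have $\mathcal N(1)=0$, and $\tau^{-2}$ is integrable.

**Result 7.** *For every $k\ge2$, the semi-discrete scheme (28) satisfies*

$$\sup_{\tau\ge1}\big(\|\dot u_h-u_\tau\|+m\|u_h-u\|\big)\le Ch^{k-1}.$$

## V. Conclusions

We have extended the 3D hyperboloidal SBP method of [5] to arbitrary order. A single formula covers the bulk, the axis and $\mathscr I^+$, and it gives both full accuracy and a sign-definite flux. The fully discrete scheme is stable with $\Delta t\propto h$ and converges with the bound (21). For massive fields on stationary slices, high-order schemes reach times $h^{-1/n}$ up to an arbitrarily small loss in the exponent, and this exponent is optimal for fixed local interpolation. On expanding hyperboloids, the spatial error is bounded uniformly in time.

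The operators do not depend on the equation. Consider a system

$$\partial_tU=\tfrac12\big[\mathbf A^i\partial_iU+\partial_i(\mathbf A^iU)\big]+\mathbf SU$$

with smooth, possibly time-dependent coefficients, symmetric $\mathbf A^i$, and $\omega_i\mathbf A^i\le0$ at $r=1$. Replacing $\partial_i$ by $\mathcal D_i$ gives $\frac d{dt}\|U_h\|^2\le2\langle U_h,\mathbf SU_h\rangle$, by (14). The residual is $O(h^k)$, so Grönwall's inequality gives semi-discrete convergence of order $k$ for smooth solutions on bounded time intervals.

The construction has some costs. The operators are banded in $r$ but global on each sphere, and the central value is obtained from (9) instead of being an independent unknown. We have also restricted the compactification to integer $\nu$ and convex $R$. Time discretization of (28) with an error uniform in $\tau$, numerical tests, and the nonlinear Einstein equations remain for future work.

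## References

[1] A. Zenginoğlu, Class. Quantum Grav. **25**, 145002 (2008).

[2] H.-O. Kreiss and G. Scherer, in *Mathematical Aspects of Finite Elements in Partial Differential Equations* (Academic Press, 1974); B. Strand, J. Comput. Phys. **110**, 47 (1994).

[3] C. Gundlach, J. M. Martín-García and D. Garfinkle, arXiv:1010.2427.

[4] S. Gautam, A. Vañó-Viñuales, D. Hilditch and S. Bose, arXiv:2101.05038.

[5] A. Reddy, S. Gautam and P. Kumar, arXiv:2606.02051; summarized in S. Gautam, arXiv:2608.25363.

[6] S. Gautam and A. Reddy, arXiv:2612.41285.

[7] S. Vretinaris and E. Schnetter, arXiv:2606.05155.

[8] M. Wess and A. Zenginoğlu, in *Waves 2026 Book of Abstracts*, arXiv:2607.19425.

[9] P. Csizmadia, A. László and I. Rácz, Class. Quantum Grav. **30**, 015010 (2013).

[10] B. Brügmann, arXiv:1104.3408.

[11] L. Ji et al., arXiv:2305.01537.

[12] C. Gundlach, D. Hilditch and J. M. Martín-García, Phys. Rev. D **110**, 024018 (2024).

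[13] J. Hunter, E. Endeve and Y. Xing, arXiv:2608.07345.

[14] J. E. Hicken, D. C. Del Rey Fernández and D. W. Zingg, SIAM J. Sci. Comput. **38**, A1935 (2016).

[15] G. J. Gassner, SIAM J. Sci. Comput. **35**, A1233 (2013).

[16] I. H. Sloan, J. Approx. Theory **83**, 238 (1995).

[17] T. Bagby, L. Bos and N. Levenberg, Constr. Approx. **18**, 569 (2002).

[18] K. Mattsson, M. Svärd and J. Nordström, J. Sci. Comput. **21**, 57 (2004).

[19] H.-O. Kreiss and L. Wu, Appl. Numer. Math. **12**, 213 (1993).

[20] M. Crouzeix and C. Palencia, SIAM J. Matrix Anal. Appl. **38**, 649 (2017).

[21] E. Tadmor, arXiv:2312.15546.

[22] J. Winicour, J. Math. Phys. **29**, 2117 (1988); E. Sussman, arXiv:2305.01119.

[23] S. Klainerman, Commun. Pure Appl. Math. **38**, 631 (1985); **46**, 137 (1993).

[24] W. von Wahl, Math. Z. **120**, 93 (1971); L. Hörmander, *Lectures on Nonlinear Hyperbolic Differential Equations* (Springer, 1997), Ch. 7.

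[25] C. Greif and K. Urban, arXiv:1903.08488.

[26] A. Zenginoğlu, S. Bernuzzi and A. Nützi, arXiv:2608.08863.
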